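\documentclass[11pt,a4paper]{amsart}

\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\link}{\operatorname{link}}
\newcommand{\slk}{\operatorname{sl}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\CZ}{\operatorname{CZ}}
\newcommand{\ECH}{\operatorname{ECH}}
\newcommand{\ECC}{\operatorname{ECC}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\AH}{\mathcal{A}_{\rm Hopf}}
\newcommand{\cH}{c_{\rm Hopf}}
\newcommand{\W}{\overline{W}}

\numberwithin{equation}{section}

\begin{document}

\title[Hopf orbits and linking numbers]{Hopf orbits, linking numbers, and the first ECH capacity}
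\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hryniewicz, Hutchings and Ramos proved that on the boundary of a dynamically convex domain in $\R^4$, the least action of a Hopf orbit is attained, defines a normalized symplectic capacity, and equals the first ECH capacity. We give a short proof, which also covers degenerate domains. It needs neither fast planes nor the theorem that Hopf orbits bound global surfaces of section. Instead, we make a given Hopf orbit the short orbit of a surrounding ellipsoid and compute one linking number.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper gives a short proof of the results of Hryniewicz, Hutchings and Ramos \cite{HHR} on capacities of four-dimensional dynamically convex domains. We begin with the vocabulary needed to state them.

\subsection{Symplectic capacities}

Give $\R^4=\C^2$ the Liouville form $\lambda_0=\frac12\sum_j(x_j\,dy_j-y_j\,dx_j)$ and the symplectic form $\omega_0=d\lambda_0$. Write
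\[
E(a,b)=\left\{\frac{\pi|z_1|^2}{a}+\frac{\pi|z_2|^2}{b}\le 1\right\},\qquad B(r)=E(r,r),\qquad Z(r)=\{\pi|z_1|^2\le r\}.
\]
A {\bf symplectic capacity} assigns a number $c(M,\omega)\in[0,\infty]$ to symplectic four-manifolds, is monotone under symplectic embeddings, and satisfies $c(M,r\omega)=rc(M,\omega)$ for $r>0$. It is {\bf normalized} if $c(B(r))=c(Z(r))=r$.

A compact domain $X\subset\R^4$ is {\bf star-shaped} if it contains $0$ in its interior and its boundary is smooth and transverse to the radial vector field. Then $\lambda_0|_{\partial X}$ is a contact form. A {\bf Reeb orbit} is a closed orbit $\gamma$ of its Reeb vector field, and the {\bf action} $\A(\gamma)$ is the period. An embedded Reeb orbit is called {\bf simple}.

\subsection{The Hopf capacity}

A global trivialization of the contact structure determines the rotation number $\rho(\gamma)\in\R$ of the linearized flow along a Reeb orbit, and the self-linking number $\slk(\gamma)\in\Z$ of a simple one. The Conley--Zehnder index is $\CZ=\lfloor\rho\rfloor+\lceil\rho\rceil$ for nondegenerate orbits. In general it is the largest lower semicontinuous extension of this function. In particular $\rho>1$ implies $\CZ\ge3$, and $\rho>2$ implies $\CZ\ge5$.

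\begin{definition}
A star-shaped domain $X$ is {\bf dynamically convex} if $\rho>1$ for all Reeb orbits in $\partial X$. A {\bf Hopf orbit} is an unknotted simple Reeb orbit with $\slk=-1$. Let $\AH(X)$ be the infimum of the actions of the Hopf orbits in $\partial X$. For a symplectic four-manifold $M$, let $\cH(M)$ be the supremum of $\AH(\Omega)$ over the dynamically convex domains $\Omega$ that embed symplectically in $M$.
\end{definition}

\begin{theorem}[{\cite[Thm.~1.9]{HHR}}]
\label{thm:hopf}
The function $\cH$ is a normalized symplectic capacity. For every dynamically convex $X\subset\R^4$ there is a Hopf orbit $\gamma$ in $\partial X$ with $\CZ(\gamma)=3$ and
\[
\A(\gamma)=\AH(X)=\cH(X).
\]
\end{theorem}

\subsection{The first ECH capacity}

The capacity $c_1^{\rm ECH}$ was constructed by Hutchings \cite{qech} from embedded contact homology. It is $C^0$-continuous on star-shaped domains, and we recall its definition in \S\ref{sec:ech}.

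\begin{theorem}[{\cite[Thm.~1.12]{HHR}}]
\label{thm:ech}
Every dynamically convex $X\subset\R^4$ satisfies
\[
c_1^{\rm ECH}(X)=\AH(X).
\]
\end{theorem}

\subsection{Relation to earlier work}

The difficult point is to show that an \emph{arbitrary} Hopf orbit $\gamma$ has action at least $c_1^{\rm ECH}(X)$. The proof in \cite{HHR} starts from Hryniewicz's theorem \cite{hryn} that $\gamma$ bounds fast holomorphic planes and a disk-like global surface of section. It then pushes these planes through a cobordism, using a weighted Fredholm theory, to reach an orbit of index $3$. The other known route combines \cite{hryn} with Edtmair's embedding of $X$ into a cylinder \cite{edtmair}.

We use neither \cite{hryn} nor \cite{edtmair}, and we do not look for planes asymptotic to $\gamma$. By Eliashberg's classification of transverse unknots, $\gamma$ is also the short orbit of a large ellipsoid lying above $X$. We make the cylinder over $\gamma$ holomorphic in the cobordism between them. The cobordism map gives a broken curve from the short orbit to some Hopf orbit $\alpha$ of index $3$. This orbit satisfies $c_1^{\rm ECH}(X)\le\A(\alpha)$, and it links positively with every other orbit. If the broken curve begins with our cylinder, then $\A(\alpha)\le\A(\gamma)$. Otherwise, positivity of intersections gives $\alpha=\gamma$ or $\link(\alpha,\gamma)\le0$, and the latter is impossible. Thus positivity of linking is needed only for $\alpha$, where it is easy.

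This comparison, Lemma~\ref{lem:comparison}, is the new step. The other ingredients come from earlier work.
\begin{itemize}
\item Finding an orbit of index $3$ by descending from an ellipsoid goes back to Hofer, Wysocki and Zehnder \cite{convex}.
\item Lemma~\ref{lem:linking} is the inequality behind Hutchings's knot filtration \cite[\S5]{calabi}. Holomorphic cylinders over a fixed orbit are used in cobordisms there and by Momin \cite{momin}.
\item Extracting a Hopf orbit from the $U$ map, and showing by linking that it is a cycle, is adapted from \cite[\S3.3]{HHR}. Shibata \cite{shibata} found similar arguments independently.
\item The approximation facts in Lemma~\ref{lem:approx} also appear in \cite{convex,HHR}.
\end{itemize}

\begin{remark}
Both theorems are proved in \S\ref{sec:main}. That proof uses the ECH cobordism maps of Hutchings and Taubes, which come from Seiberg--Witten theory, whereas the proof of Theorem~\ref{thm:hopf} in \cite{HHR} avoids this theory. In \S\ref{sec:noSW}, which is not needed for \S\ref{sec:main}, we show that our argument for Theorem~\ref{thm:hopf} can avoid it as well.
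\end{remark}

\section{The first ECH capacity from a binding orbit}
\label{sec:main}

Radial projection identifies star-shaped domains with the forms $f\lambda_0|_{S^3}$, $f>0$, on the unit sphere. From now on ``contact form'' means a form of this kind. We order contact forms pointwise and give them the $C^\infty$ topology. We write $c_1(\lambda)$ for the first ECH capacity of the domain corresponding to $\lambda$.

A contact form is {\bf nondegenerate} if no linearized return map of a Reeb orbit has $1$ as an eigenvalue. It is {\bf dynamically convex up to action $C$} if $\rho>1$ for all orbits of action at most $C$.

\subsection{The main lemma and the proof of Theorems \ref{thm:hopf} and \ref{thm:ech}}

\begin{lemma}
\label{lem:main}
Let $\lambda$ be a dynamically convex contact form.
\begin{enumerate}
\item[(a)] Let $L>c_1(\lambda)$. Every nondegenerate $\lambda'$ sufficiently close to $\lambda$ has a Hopf orbit with $\CZ=3$ and action less than $L$.
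\item[(b)] Let $\gamma$ be a Hopf orbit of $\lambda$. Every nondegenerate $\lambda'$ sufficiently close to $\lambda$ that has the knot $\gamma$ as a Reeb orbit satisfies $c_1(\lambda')\le\int_\gamma\lambda'$.
\end{enumerate}
\end{lemma}

To pass from $\lambda'$ to $\lambda$ we use the following standard facts.

\begin{lemma}
\label{lem:approx}
Let $\lambda$ be a dynamically convex contact form.
\begin{enumerate}
\item[(a)] For each $C$, all contact forms sufficiently close to $\lambda$ are dynamically convex up to action $C$.
\item[(b)] Let $\lambda_n\to\lambda$, and let $\gamma_n$ be Hopf orbits of $\lambda_n$ with $\CZ=3$ and bounded actions. Then a subsequence converges to a Hopf orbit of $\lambda$ with $\CZ=3$.
\item[(c)] If $\gamma$ is a simple orbit of $\lambda$, then $\lambda$ is a limit of nondegenerate forms that have the knot $\gamma$ as a Reeb orbit.
\end{enumerate}
\end{lemma}

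\begin{proof}
Suppose that $\lambda_n\to\lambda$ and that $\gamma_n$ are orbits of $\lambda_n$ with bounded actions. By Arzel\`a--Ascoli, a subsequence converges smoothly to an orbit $\gamma$ of $\lambda$, and the actions and rotation numbers converge too. This proves (a).

In (b), semicontinuity gives $\CZ(\gamma)\le3$, hence $\CZ(\gamma)=3$. Multiply covered orbits of $\lambda$ have $\rho>2$, so $\gamma$ is simple. It is therefore transversely isotopic to $\gamma_n$ for large $n$.

For (c), compare \cite[\S6]{convex}. Choose a function $h$ that vanishes to first order along $\gamma$ and has positive definite normal Hessian there. For small $t>0$, the knot $\gamma$ is a nondegenerate orbit of $(1+th)\lambda$. A much smaller generic perturbation of this form is nondegenerate and has an orbit close to $\gamma$. A small contact isotopy moves that orbit back onto $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:hopf} and~\ref{thm:ech}, assuming Lemma~\ref{lem:main}]
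Let $X$ be dynamically convex, with contact form $\lambda$. There are three steps.

\subsubsection*{Step 1}
By Lemma~\ref{lem:main}(a), there are forms $\lambda_n\to\lambda$ having Hopf orbits with $\CZ=3$ and action less than $c_1(\lambda)+1/n$. By Lemma~\ref{lem:approx}(b), $\lambda$ has a Hopf orbit $\gamma_*$ with $\CZ(\gamma_*)=3$ and $\A(\gamma_*)\le c_1(\lambda)$.

\subsubsection*{Step 2}
Let $\gamma$ be any Hopf orbit of $\lambda$. Apply Lemma~\ref{lem:main}(b) to the forms given by Lemma~\ref{lem:approx}(c). Since $c_1$ is continuous, we get $c_1(\lambda)\le\A(\gamma)$. With Step 1 this gives
\[
c_1^{\rm ECH}(X)=\AH(X)=\A(\gamma_*),
\]
which proves Theorem~\ref{thm:ech}. As $c_1^{\rm ECH}$ is monotone, it follows that
\begin{equation}
\label{eq:monotone}
\AH(\Omega)\le\AH(X)
\end{equation}
whenever a dynamically convex $\Omega$ embeds symplectically in $X$.

\subsubsection*{Step 3}
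The function $\cH$ is monotone by its definition. It scales correctly because $\AH(\sqrt r\,\Omega)=r\AH(\Omega)$. The equality $\cH(X)=\AH(X)$ is a restatement of \eqref{eq:monotone}.

For $a\le b$, the ellipsoid $E(a,b)$ is dynamically convex. Its orbit $\{z_2=0\}$ is a Hopf orbit and has the least action of all its orbits, so $\cH(E(a,b))=a$. In particular $r=\cH(B(r))\le\cH(Z(r))$. Conversely, given $\varepsilon>0$, each compact subset of $Z(r)$ lies in $E(r+\varepsilon,b)$ for large $b$. Hence $\cH(Z(r))\le r$.
\end{proof}

The rest of \S\ref{sec:main} proves Lemma~\ref{lem:main}.

\subsection{Pseudoholomorphic curves and linking numbers}

Let $\lambda$ be nondegenerate. An {\bf orbit set} is a finite, possibly empty, formal product $\alpha=\prod_i\alpha_i^{m_i}$ of simple orbits. Actions and linking numbers extend additively to orbit sets. An almost complex structure on the symplectization $\R_s\times S^3$ is {\bf $\lambda$-compatible} if it is $\R$-invariant, sends $\partial_s$ to the Reeb vector field, and restricts to a $d\lambda$-compatible complex structure on $\ker\lambda$.

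If $\lambda_+>\lambda_-$ are nondegenerate, the region $W$ between the two hypersurfaces is an exact symplectic cobordism. We identify its completion $\W$ with $\R\times S^3$, respecting the cylindrical ends, so that rays become lines $\R\times\{y\}$. An almost complex structure on $\W$ is {\bf admissible} if it is $\omega_0$-compatible on $W$ and agrees on the ends with $\lambda_\pm$-compatible structures $J_\pm$. We always take $J_\pm$ generic, but impose no genericity in $W$ unless we say so.

A {\bf curve from $\alpha$ to $\beta$} is a holomorphic curve, possibly disconnected, whose positive and negative ends add up to the orbit sets $\alpha$ and $\beta$. In a symplectization it is {\bf trivial} if its image is a union of cylinders over Reeb orbits. A {\bf broken curve} in $\W$ is a finite chain of curves, called levels, in which the negative orbit set of each level is the positive orbit set of the next. One level lies in $\W$. The levels above and below it are nontrivial curves in the symplectizations of $\lambda_+$ and $\lambda_-$ respectively.

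We use SFT compactness \cite{sft}, positivity of intersections, and the following standard facts.

\begin{itemize}
\item[(C1)] By Stokes's theorem, every component of a curve from $\alpha$ to $\beta$ has a positive end, and $\A(\alpha)\ge\A(\beta)$. The inequality is strict for a nontrivial curve in a symplectization.
\item[(C2)] A connected curve of genus $g$ has Fredholm index
\[
\ind=2g-2+\sum_{\text{positive ends}}(\CZ+1)-\sum_{\text{negative ends}}(\CZ-1).
\]
For generic $J$, the somewhere injective curves form manifolds of dimension $\ind$; see \cite{dragnev}. In a symplectization, the nontrivial ones then have $\ind\ge1$.
\item[(C3)] Consider an end at the $q$-fold cover of a simple orbit $\gamma$ that is not contained in $\R\times\gamma$. For large $|s|$, its slice is a loop near $\gamma$ and disjoint from $\gamma$. The winding number $w$ of this loop around $\gamma$, in the global trivialization, satisfies $w\le\lfloor q\rho(\gamma)\rfloor$ for a positive end and $w\ge\lceil q\rho(\gamma)\rceil$ for a negative end \cite{props1,props2}.
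\end{itemize}

Given a simple orbit $\gamma$, write an orbit set as $\gamma^m\beta$, where $\beta$ does not contain $\gamma$, and define
\[
F_\gamma(\gamma^m\beta)=m\big(\rho(\gamma)+\slk(\gamma)\big)+\link(\beta,\gamma).
\]
Here $\rho(\gamma)$ is computed with the contact form to which the orbit set belongs.

\begin{lemma}
\label{lem:linking}
Let $\gamma$ be a simple orbit in a symplectization, or a simple orbit of both $\lambda_+$ and $\lambda_-$ such that $\R\times\gamma\subset\W$ is holomorphic. If $u$ is a curve from $\alpha$ to $\beta$ and no component of $u$ has image $\R\times\gamma$, then
\[
0\le u\cdot(\R\times\gamma)\le F_\gamma(\alpha)-F_\gamma(\beta).
\]
In a symplectization, $F_\gamma(\beta)\le F_\gamma(\alpha)$ holds for every curve from $\alpha$ to $\beta$.
\end{lemma}

\begin{proof}
By unique continuation, no end of $u$ lies in $\R\times\gamma$. For large $s$, all intersections of $u$ with $\R\times\gamma$ therefore lie between the slices $\eta_\pm$ of $u$ at heights $\pm s$. Thus
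\[
0\le u\cdot(\R\times\gamma)=\link(\eta_+,\gamma)-\link(\eta_-,\gamma).
\]
An end at another orbit contributes the linking number of that orbit with $\gamma$, counted with multiplicity. An end at the $q$-fold cover of $\gamma$ contributes $w+q\slk(\gamma)$. So (C3) gives $\link(\eta_+,\gamma)\le F_\gamma(\alpha)$ and $\link(\eta_-,\gamma)\ge F_\gamma(\beta)$.

For the last assertion, note that a component covering $\R\times\gamma$ contributes equally to $F_\gamma(\alpha)$ and $F_\gamma(\beta)$.
\end{proof}

\subsection{Binding orbits}

In this subsection $\lambda$ is nondegenerate and dynamically convex up to action $C$, and $J$ is a generic $\lambda$-compatible structure. Let $\alpha$ be a Reeb orbit with $\A(\alpha)<C$ and $\CZ(\alpha)=3$. Then $1<\rho(\alpha)<2$, so $\alpha$ is simple. Hence any curve whose only positive end is at $\alpha$ is connected and somewhere injective.

By (C2), the planes asymptotic to $\alpha$ with one marked point form a four-manifold $\mathcal{P}_\alpha$. Let $\ev:\mathcal{P}_\alpha\to\R\times S^3$ be evaluation at the marked point, and put $V_\alpha=\R\times(S^3\setminus\alpha)$.

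\begin{lemma}
\label{lem:proper}
\begin{enumerate}
\item[(a)] A nontrivial curve of genus zero whose only positive end is at $\alpha$ is a plane.
\item[(b)] The map $\ev:\ev^{-1}(V_\alpha)\to V_\alpha$ is proper.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose the curve in (a) has $k$ negative ends. They have action less than $C$, hence $\CZ\ge3$. So $1\le\ind\le2-2k$, and $k=0$.

By (a), the top level of an SFT limit of planes asymptotic to $\alpha$ is a plane, and so is the whole limit. Thus any sequence of such planes has a subsequence which, after translations, converges to a plane, with ends uniformly close to $\R\times\alpha$. If the marked points map to a compact subset of $V_\alpha$, they cannot escape into the ends. The translations are then bounded, and a further subsequence converges in $\mathcal{P}_\alpha$.
\end{proof}

\begin{definition}
An orbit $\alpha$ as above is a {\bf binding orbit} if $\slk(\alpha)=-1$ and the image of $\ev$ contains $V_\alpha$.
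\end{definition}

\begin{lemma}
\label{lem:binding}
Let $\alpha$ be a binding orbit.
\begin{enumerate}
\item[(a)] $\alpha$ is a Hopf orbit.
\item[(b)] $\link(\alpha,\gamma)\ge1$ for every simple orbit $\gamma\ne\alpha$.
\item[(c)] If there is a nontrivial curve from $\alpha$ to an orbit set $\beta$, then $\beta=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $F_\alpha(\alpha)=\rho(\alpha)-1<1$.

(a) By Lemma~\ref{lem:linking}, a plane asymptotic to $\alpha$ misses $\R\times\alpha$. Its projection to $S^3$ contracts, in $S^3\setminus\alpha$, a loop that runs once along a tubular neighborhood of $\alpha$. So the boundary torus of this neighborhood is not $\pi_1$-injective in the complement. By the loop theorem, this happens only for the unknot \cite[\S4.B]{rolfsen}.

(b) Some plane $u$ asymptotic to $\alpha$ meets $\R\times\gamma$, since this cylinder lies in $V_\alpha$. Lemma~\ref{lem:linking} gives $1\le u\cdot(\R\times\gamma)\le F_\gamma(\alpha)=\link(\alpha,\gamma)$.

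(c) Since $\A(\beta)<\A(\alpha)$, the orbit set $\beta$ does not contain $\alpha$. Therefore $\link(\beta,\alpha)=F_\alpha(\beta)\le F_\alpha(\alpha)<1$. By (b), $\beta$ is empty.
\end{proof}

\subsection{Embedded contact homology}
\label{sec:ech}

Let $\lambda$ be nondegenerate and $J$ generic. The complex $\ECC(\lambda)$ is generated over $\Z/2$ by the orbit sets in which hyperbolic orbits have multiplicity one. The generators of action less than $L$ span a subcomplex $\ECC^L(\lambda)$. We need the following facts.

\begin{itemize}
\item[(E1)] (\cite[\S3, especially Prop.~3.7 and \S3.8]{lectures}.) There is a grading $I$ with $I(\emptyset)=0$ and $I(\alpha)=\CZ(\alpha)+\slk(\alpha)$ for a simple orbit $\alpha$. The differential $\partial$ counts curves that lower $I$ by $1$, up to translation. The chain map $U$ counts curves that lower $I$ by $2$ and pass through a generic point $(0,y)$, where $y$ lies on no Reeb orbit. In both cases curves are counted as currents and are cut out transversely. Apart from trivial components, each is an embedded curve with $\ind=1$ or $\ind=2$ respectively.
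\item[(E2)] (\cite[\S\S3.7, 4.1]{lectures}.) The homology groups $\ECH_0$ and $\ECH_2$ are both $\Z/2$. The first is generated by $[\emptyset]$, and $U:\ECH_2\to\ECH_0$ is an isomorphism. By definition, $c_1(\lambda)$ is the infimum of those $L$ for which a cycle in $\ECC^L(\lambda)$ represents the generator of $\ECH_2$. For an ellipsoid $E(a,b)$ with $a/b$ irrational, $\partial=0$ and $U$ sends the shortest orbit to $\emptyset$.
\item[(E3)] (\cite[Thm.~1.9]{cc2}; for the $U$ map, \cite[Thm.~2.3]{qech} as stated in \cite[\S1.4]{lectures}.) Let $\lambda_+>\lambda_-$ be nondegenerate, let $J$ be any admissible structure, and let $C>0$. There is a chain map
\[
\phi:\ECC^C(\lambda_+)\longrightarrow\ECC^C(\lambda_-)
\]
whose induced map on homology preserves $[\emptyset]$ and commutes with $U$. If $\langle\phi\alpha,\beta\rangle\ne0$, then there is a broken curve from $\alpha$ to $\beta$.
\end{itemize}

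\begin{lemma}
\label{lem:descent}
Let $\lambda_+>\lambda_-$ be nondegenerate, with $\lambda_-$ dynamically convex up to action $C$. Let $x\in\ECC^C(\lambda_+)$ be a cycle such that $Ux$ is homologous to $\emptyset$ in $\ECC^C(\lambda_+)$. Then for every admissible $J$ there is a broken curve from a summand of $x$ to a binding orbit $\alpha$ of $\lambda_-$ satisfying $c_1(\lambda_-)\le\A(\alpha)$.
\end{lemma}

\begin{proof}
Consider a curve counted by $\partial$ or $U$ that goes from a generator of $\ECC^C(\lambda_-)$ to $\emptyset$. It has no trivial components, so its total index is $1$ or $2$. By (C2), a component of genus $g$ with $k\ge1$ ends has index at least $2g-2+4k\ge2$. Hence no such curve is counted by $\partial$, and any such curve counted by $U$ is a single plane asymptotic to an orbit with $\CZ=3$.

By (E3), $U\phi(x)=\emptyset+\partial z$ for some $z\in\ECC^C(\lambda_-)$. We have just seen that $\langle\partial z,\emptyset\rangle=0$. So some summand $\alpha$ of $\phi(x)$ satisfies $\langle U\alpha,\emptyset\rangle=1$, and (E3) gives a broken curve from a summand of $x$ to $\alpha$.

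By the first paragraph, $\alpha$ is a simple orbit with $\CZ(\alpha)=3$. Since $I(\alpha)=2$, we have $\slk(\alpha)=-1$. The coefficient $\langle U\alpha,\emptyset\rangle$ counts the preimages of the regular value $(0,y)\in V_\alpha$ under $\ev$. Thus the proper map in Lemma~\ref{lem:proper}(b) has degree one mod $2$. As $V_\alpha$ is connected, this map is surjective, so $\alpha$ is a binding orbit.

By Lemma~\ref{lem:binding}(c), no generator other than $\emptyset$ can appear in $\partial\alpha$ or $U\alpha$. Hence $\partial\alpha=0$ and $U\alpha=\emptyset$. By (E2), $\alpha$ represents the generator of $\ECH_2$, so $c_1(\lambda_-)\le\A(\alpha)$.
\end{proof}

\subsection{The comparison with an ellipsoid}
\label{sec:comparison}

Let $\gamma$ be a Hopf orbit of a contact form $\lambda$. Eliashberg \cite{eliashberg} proved that transverse unknots in the standard contact $S^3$ with equal self-linking numbers are transversely isotopic. A transverse isotopy extends to a contact isotopy \cite[\S2.6]{geiges}. So there is a coorientation-preserving contactomorphism $\psi$ of $S^3$ that takes $\gamma$ to the circle $\{z_2=0\}$.

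Let $\lambda_+$ be the pullback by $\psi$ of the contact form of $E(a,b)$. Here $a<b$, the ratio $a/b$ is irrational, and $a$ is so large that $\lambda_+>\lambda$. Then $\lambda_+$ is nondegenerate, and $\gamma$ is its shortest orbit, with action $a$ and rotation number $1+a/b$. In particular,
\begin{equation}
\label{eq:top}
F_\gamma(\gamma)=a/b<1\qquad\text{for the form }\lambda_+.
\end{equation}
Fix $C>a$.

\begin{lemma}
\label{lem:comparison}
Let $\lambda_-<\lambda_+$ be nondegenerate and dynamically convex up to action $C$, and suppose that $\gamma$ is a Reeb orbit of $\lambda_-$. Given $J_\pm$, there is an admissible $J$ with the following property. If there is a broken curve from $\gamma$ to a binding orbit $\alpha$ of $\lambda_-$, then
\[
\int_\alpha\lambda_-\le\int_\gamma\lambda_-.
\]
\end{lemma}

\begin{proof}
The cylinder $S=\R\times\gamma\subset\W$ is symplectic, because $\gamma$ is transverse to the contact structure. On the two ends, $J_\pm$ preserve both $TS$ and its symplectic complement, which is the contact plane. Extend $J_\pm$ along $S$ by compatible complex structures on these two bundles, and then extend over $W$. This gives an admissible $J$ for which $S$ is holomorphic.

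Consider a broken curve from $\gamma$ to $\alpha$. It has no level above $\W$. Indeed, as $\gamma$ is the shortest orbit of $\lambda_+$, the top such level would have no negative ends, and by (C1) everything below it would be empty. So the broken curve begins with a connected curve $u$ in $\W$ from $\gamma$ to some orbit set $\beta$. This is followed by a chain of curves from $\beta$ to $\alpha$ in the symplectization of $\lambda_-$.

If $u=S$, then $\beta=\gamma$, and the conclusion follows from (C1). If $u\ne S$, apply Lemma~\ref{lem:linking} to every level. With \eqref{eq:top}, this gives
\[
F_\gamma(\alpha)\le F_\gamma(\beta)\le a/b<1.
\]
If $\alpha$ were different from $\gamma$, then Lemma~\ref{lem:binding}(b) would give $F_\gamma(\alpha)=\link(\alpha,\gamma)\ge1$. Hence $\alpha=\gamma$, and the conclusion holds again.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
(a) By continuity of $c_1$, there is a nondegenerate $\lambda_+>\lambda$ with $c_1(\lambda_+)<L$. Choose a cycle $x\in\ECC^L(\lambda_+)$ representing the generator of $\ECH_2$. By (E2), $Ux$ is homologous to $\emptyset$, and this already holds in $\ECC^C(\lambda_+)$ for some $C\ge L$. Note that $C$ is chosen before $\lambda'$.

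Every nondegenerate $\lambda'$ close enough to $\lambda$ satisfies $\lambda'<\lambda_+$ and, by Lemma~\ref{lem:approx}(a), is dynamically convex up to action $C$. Lemma~\ref{lem:descent} gives a broken curve from a summand of $x$ to a binding orbit of $\lambda'$. This orbit has action less than $L$ by (C1), and it is a Hopf orbit by Lemma~\ref{lem:binding}(a).

(b) Take $\lambda_+$ and $C$ as at the start of \S\ref{sec:comparison}. By (E2), $x=\gamma$ is a cycle in $\ECC^C(\lambda_+)$ with $Ux=\emptyset$. If $\lambda'$ is close enough to $\lambda$, then Lemmas~\ref{lem:descent} and~\ref{lem:comparison} both apply with $\lambda_-=\lambda'$. Using the $J$ of Lemma~\ref{lem:comparison} in Lemma~\ref{lem:descent}, we obtain a binding orbit $\alpha$ with
\[
c_1(\lambda')\le\int_\alpha\lambda'\le\int_\gamma\lambda'.\qedhere
\]
\end{proof}

This completes the proof of Theorems~\ref{thm:hopf} and~\ref{thm:ech}.

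\section{The Hopf capacity without Seiberg--Witten theory}
\label{sec:noSW}

To prove Theorem~\ref{thm:hopf} without ECH, we only have to replace Lemma~\ref{lem:descent}. We do this by pushing planes through a cobordism, as in \cite{convex} and \cite[\S2]{HHR}. Thanks to Lemma~\ref{lem:comparison}, only orbits of index $3$ occur, so no weights are needed.

Let $X_\pm$ be star-shaped domains whose contact forms are nondegenerate and dynamically convex up to action $C$. Suppose that $X_-$ is symplectically embedded in the interior of $X_+$. Then $W=X_+\setminus\operatorname{int}X_-$ is an exact cobordism with $H_2(W)=0$, and (C1) and (C2) hold in $\W$. We use two more standard facts \cite[\S4]{index}, valid in $\W$ and in symplectizations.

\begin{itemize}
\item[(C4)] (Adjunction.) Let $\delta\ge0$ be the weighted count of singularities of a curve, which vanishes exactly when the curve is embedded. A plane asymptotic to a simple orbit $\alpha$ has $2\delta=\slk(\alpha)+1$. A cylinder from a simple orbit $\alpha_+$ to a simple orbit $\alpha_-$ has $2\delta=\slk(\alpha_+)-\slk(\alpha_-)$.
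\item[(C5)] Two distinct planes asymptotic to a simple orbit $\alpha$ have intersection number at most $\slk(\alpha)+\lfloor\rho(\alpha)\rfloor$.
\end{itemize}

Suppose that $\A(\alpha)<C$, $\CZ(\alpha)=3$ and $\slk(\alpha)=-1$. Then the planes asymptotic to $\alpha$ are embedded and pairwise disjoint. For generic $J$, the map $\ev$ is thus an injective map between four-manifolds, so its image is open by invariance of domain. In a symplectization, Lemma~\ref{lem:proper}(b) now shows that \emph{$\alpha$ is a binding orbit as soon as one plane is asymptotic to it.}

For example, the short orbit of an irrational ellipsoid $E(a,b)$ is a binding orbit for suitable generic $J$. To see this, identify $\R\times S^3$ with $\C^2\setminus\{0\}$ by
\[
(s,z)\longmapsto(e^{2\pi s/a}z_1,\,e^{2\pi s/b}z_2).
\]
The standard complex structure is then compatible with the contact form of the ellipsoid, and the line $\{z_2=1\}$ is a plane asymptotic to the short orbit. An embedded plane of index $2$ is automatically regular \cite[Thm.~1]{wendl}, so this plane persists for nearby generic $J$.

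\begin{lemma}
\label{lem:push}
Let $\alpha_+$ be a binding orbit in $\partial X_+$. For every admissible $J$, there is a broken curve from $\alpha_+$ to a binding orbit in $\partial X_-$.
\end{lemma}

\begin{proof}
Only finitely many orbits have action less than $C$. By SFT compactness, it therefore suffices to find, for generic $J$ with the given $J_\pm$, a cylinder from $\alpha_+$ to a binding orbit.

The union $O\subset\W$ of the planes asymptotic to $\alpha_+$ is open. It is nonempty, since a $J_+$-holomorphic plane can be translated into the positive end. If $O\ne\W$, choose points $p_n\in O$ converging to a point outside $O$. If $O=\W$, choose points $p_n$ going down the negative end. Take an SFT limit of the planes through the $p_n$.

By the choice of $p_n$, the limit is not a single plane in $\W$ or in $\R\times\partial X_+$. By Lemma~\ref{lem:proper}(a), it therefore has no level above $\W$, and its level $u$ in $\W$ has negative ends, at orbits $\beta_1,\dots,\beta_k$ with $k\ge1$. Since $u$ is somewhere injective,
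\[
0\le\ind(u)=2-\sum_{j=1}^k\big(\CZ(\beta_j)-1\big).
\]
So $u$ is a cylinder to an orbit $\alpha_-$ with $\CZ(\alpha_-)=3$. By Lemma~\ref{lem:proper}(a), the next level is a plane. Applying (C4) to this plane and to $u$ gives $-1\le\slk(\alpha_-)\le\slk(\alpha_+)=-1$. Hence $\alpha_-$ is a binding orbit.
\end{proof}

\begin{proof}[Second proof of Theorem~\ref{thm:hopf}]
Let $X$ be dynamically convex. Apply Lemma~\ref{lem:push} to a large irrational ellipsoid and to nondegenerate approximations of $X$. By Lemma~\ref{lem:approx}, $\partial X$ has a Hopf orbit.

Now let $\gamma$ be any Hopf orbit in $\partial X$, and let $\Omega$ be a dynamically convex domain that embeds symplectically in $X$. Choose $\lambda_+$ and $C$ as in \S\ref{sec:comparison}. Choose a nondegenerate $\Omega'\subset\operatorname{int}\Omega$ close to $\Omega$. Then choose a nondegenerate $X'$ with $\gamma$ as a Reeb orbit, so close to $X$ that $\Omega'$ embeds in its interior. We may assume that both are dynamically convex up to action $C$.

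Lemmas~\ref{lem:push} and~\ref{lem:comparison} give a binding orbit in $\partial X'$ whose action is at most that of $\gamma$ in $\partial X'$. A second application of Lemma~\ref{lem:push} gives a binding orbit in $\partial\Omega'$ with the same bound. Let $\Omega'\to\Omega$ and $X'\to X$. By Lemma~\ref{lem:approx}(b), $\partial\Omega$ has a Hopf orbit with $\CZ=3$ and action at most $\A(\gamma)$.

This proves \eqref{eq:monotone}. Taking $\Omega=X$, letting $\gamma$ run through a minimizing sequence, and applying Lemma~\ref{lem:approx}(b) once more, we get a Hopf orbit with $\CZ=3$ and action $\AH(X)$. Step 3 of the first proof uses only \eqref{eq:monotone}, and it completes the argument.
\end{proof}

\end{document}
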